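# Quantized atom-number noise as a probe of topological crystalline insulators in optical lattices

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that the mirror winding number of a two-dimensional topological crystalline insulator can be read from the fluctuations of two atom counts in a bulk window. After a beam splitter between mirror-related sites, four times their ground-state covariance equals the signed number of protected corner modes, with an error exponentially small in the window size. The result holds for noninteracting fermions with any number of bands, any winding number and any disorder that preserves the symmetry and the gap. At nonzero temperature, an explicit combination of higher cumulants of the same two counts recovers the invariant. The required window size and cumulant order are bounded independently of the temperature and the sample size. In a clean system the covariance stays quantized even when the bulk gap closes, provided the mirror-invariant momentum lines remain gapped. For the honeycomb model of Liu, Wang and Zhu, we identify the mirror that protects the corner modes and calculate the plateau values.

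## I. Introduction

Topological insulators have boundary states that are fixed by an invariant of the bulk [1]. Crystalline symmetries extend this relation to topological crystalline insulators (TCIs) [2], whose protected states can sit at corners while the edges are gapped [3,4]. In two dimensions, the product of a mirror and a chiral symmetry protects an integer number of corner modes [5]. This number is given by a mirror winding number, and rigorous versions of the correspondence are now available [6,7].

Such invariants can also be calculated without Bloch states. Real-space expressions include Kitaev's flow [8], the index of disordered chiral chains [9] and crystalline markers [10]. The mode-shell correspondence [11] has been formulated for the restricted one-particle density matrix of higher-order insulators [12]. These formulas take a Hamiltonian or a density matrix as input, so they do not by themselves provide a measurement.

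Ultracold atoms in optical lattices are well suited to such measurements [13]. Liu, Wang and Zhu proposed a honeycomb TCI and a quench protocol that extracts a $\mathbb Z_2$ mirror invariant from time-of-flight images [14]. Their protocol assumes a clean four-band ground state, and they note that it fails once the bulk gap closes. Other probes of higher-order topology use quench dynamics or band tomography [15,16].

Number fluctuations offer another route. They are bounded from below by the winding number in chiral chains [17], and their full statistics carry topological information about mixed states [18]. Recent preprints obtain a winding number from quantum correlations at finite temperature [19] and from the dynamics of an infinitely hot chain [20]. Others address Chern numbers [21] and inversion indices [22] through occupation snapshots. To our knowledge, none of these works gives the mirror winding number of a two-dimensional TCI from equal-time counts.

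In this article, we derive such a probe. It uses one measurement setting and records two numbers per shot: the total atom number $n$ in a window, and a mirror-resolved imbalance $m$ in half of that window. In the ground state,

$$
\nu=4\big(\langle mn\rangle-\langle m\rangle\langle n\rangle\big)
$$

up to exponentially small terms. Our main result, Eq. (11), extends this relation to every temperature with an explicit error bound. A second result, Eq. (12), extends it to gapless systems. We claim no priority for the bulk-corner correspondence, or for the zero-temperature identity in a single chain, which follows from Wick's theorem and Ref. [8].

Section II defines the invariant and evaluates it for the honeycomb model. Section III describes the readout, Sec. IV presents the probe, and Sec. V concludes. The proofs are collected in the appendices.

## II. Model

We consider noninteracting fermions on orbitals $i$ at positions $(x_i,y_i)$, with spin and band labels included in $i$. Distances are measured in the maximum norm, in units where the hopping range is at most 1. Each half-open unit square contains at most $\rho$ orbitals. The bulk Hamiltonian $H_b$ is defined on the whole plane and obeys

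$$
\Delta\le |H_b|\le K,\qquad \Theta H_b\Theta=-H_b,\qquad \xi\equiv K/\Delta>1. \tag{1}
$$

Here $\Theta=\Theta^\dagger=\Theta^{-1}$ maps the orbitals at $(x,y)$ to those at $(x,-y)$. If a mirror $\mathcal M$ and a chiral operator $\mathcal S$ commute and both square to one, we take $\Theta=\mathcal{MS}$. Only this product needs to be preserved, and translation symmetry is not assumed.

### A. Bulk topology and the mirror winding number

Let $\Lambda_a$ project onto $x\ge a$. We define

$$
\nu(a)=-\tfrac12\,\mathrm{Tr}\big(\Theta H_b^{-1}[H_b,\Lambda_a]\big),\qquad \nu\equiv\nu(0). \tag{2}
$$

Traces over the infinite lattice mean sums of diagonal elements in the site basis. The sum in Eq. (2) converges exponentially around the point where the cut $x=a$ meets the mirror axis. Appendix B shows that

$$
2\nu(a)\in\mathbb Z,\qquad \nu(b)-\nu(a)=\mathrm{Tr}\,\Theta(\Lambda_a-\Lambda_b). \tag{3}
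$$

The second relation is the usual dependence of a winding number on the unit cell. Only orbitals on the axis contribute to it.

For a periodic lattice, with $\Theta$ compatible with the translations, choose a rectangular cell with a boundary at $x=0$. On the lines where the transverse crystal momentum is $\kappa=0$ or $\pi$, the Bloch Hamiltonian is off-diagonal in the eigenbasis of $\Theta$. Let $h_\kappa(k_x)$ be its upper right block. Then

$$
\nu=\tfrac12(w_0+w_\pi),\qquad w_\kappa=\frac1{2\pi}\oint d\arg\det h_\kappa(k_x). \tag{4}
$$

When $\Theta=\mathcal{MS}$, $w_\kappa$ is the difference of the winding numbers of the two mirror sectors. Thus $\nu$ is the usual mirror winding number, summed over the two invariant lines.

### B. Corner modes

Consider a corner that points to the right along the axis. Its bounded Hamiltonian $H_X$ has range 1 and anticommutes with $\Theta$. Its orbitals lie in a cone $|y|\le b_1(x_1-x)$, and it agrees with the bulk in a narrower cone $|y|\le b_0(x_0-x)$, where $b_0>0$. The edges and the tip are otherwise arbitrary.

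Suppose the edges are gapped, meaning that zero is outside the essential spectrum of $H_X$. Then the numbers $N_\pm$ of zero modes with $\Theta=\pm1$ satisfy

$$
N_+-N_-=\nu(a)+\mathrm{Tr}_X(\Theta\Lambda_a)\qquad(a<x_0). \tag{5}
$$

In particular, $N_+-N_-=\nu$ if the corner retains exactly the axis orbitals with $x<0$. A half-odd $\nu$ forbids gapped symmetric edges. This is the correspondence of Refs. [5–7] in the form needed here, and Appendix B gives a direct proof.

### C. Honeycomb lattice

In sublattice space, the model of Ref. [14] with $t_2=t_1$ reads

$$
H(\mathbf k)=\begin{pmatrix}d_{13}s_1&F^\dagger\\F&-d_{13}s_1\end{pmatrix},\qquad
F=-t_0e^{ik_x}-2(t_1-gs_2)e^{-ik_x/2}\cos\tfrac{\sqrt3k_y}{2},
$$

$$
d_{13}=4\cos\tfrac{3k_x}{2}\Big(J_R\cos\tfrac{\sqrt3k_y}{2}+J_I\sin\tfrac{\sqrt3k_y}{2}\Big). \tag{6}
$$

In this model lengths are in units of the bond, and $s_j$ and $\sigma_j$ act on spin and sublattice. The chiral operator is $\mathcal S=s_2\sigma_3$. We write $\mathcal R_x$ and $\mathcal R_y$ for the reflections of the coordinates.

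Reference [14] attributes the corner modes to $\mathcal M_x=s_2\sigma_1\mathcal R_x$. This mirror anticommutes with $\mathcal S$, and hence with the associated operator $\Theta_x=\sigma_2\mathcal R_x$. It commutes with $H$ and with a cut across its own axis. Conjugating Eq. (2) by $\mathcal M_x$ therefore reverses its sign, so the corner index on that axis vanishes.

The nonzero index belongs to the other mirror. For $J_R=0$, the Hamiltonian anticommutes with the spin-independent operator $\Theta=\sigma_3\mathcal R_y$. We let $\sigma_3=+1$ denote the left site of each $t_0$ bond and place the cut just to the left of such a site on the axis. For $t_0\neq0$ and $|t_0|\ne2|t_1\pm g|$, Appendix E gives

$$
\nu=-\tfrac12\,\#\big\{s=\pm1:\ 2|t_1-sg|>|t_0|\big\}. \tag{7}
$$

The parameters $t_0=t_1=t$, $g=0.2t$, $J_I=0.4t$ give a gapped bulk with $\nu=-1$. Each axis site changes Eq. (5) by $\pm2$. Hence every mirror-symmetric corner on this axis with gapped edges has an odd number of zero modes. This applies to the two acute corners of a rhombus with edges at $\pm30^\circ$.

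The index with respect to $\mathcal S$ is then odd as well. The corner modes therefore survive a nonzero $J_R$ for as long as the edges stay gapped.

## III. Physical Realization

The probe can be added to any lattice that realizes Eq. (1), such as the Raman scheme of Ref. [14] at $J_R=0$. For an integer $\ell$, define a window and its right half,

$$
W=[-2\ell,0)\times[-\ell,\ell],\qquad V=[-\ell,0)\times[-\ell,\ell].
$$

The same letters denote the projectors onto their orbitals. The window contains $N_W\le6\rho\ell^2$ orbitals.

The sample Hamiltonian $H$ is bounded, has range 1, and agrees with $H_b$ within distance $\ell$ of $W$. Farther away it may contain a trap, gapless edges or symmetry-breaking terms of any strength. The atoms are in the grand-canonical state at zero chemical potential and inverse temperature $\beta\in(0,\infty]$. Their one-particle density matrix is

$$
G=\tfrac12(1-Q),\qquad Q=\tanh(\beta H/2).
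$$

We measure the commuting observables

$$
n=\sum_{i\in W}c_i^\dagger c_i,\qquad m=\sum_{i,j}c_i^\dagger(\Theta V)_{ij}c_j. \tag{8}
$$

The sequence has four steps.

1. Freeze the lattice. If $\Theta$ acts on internal states, apply local rotations so that it simply exchanges the sites $(x,\pm y)$ and is diagonal on the axis.
2. Bring the sites $(x,\pm y)$ of the window next to each other. A column of $L$ sites needs at most $L$ layers of swaps between neighbors.
3. Apply a relative phase and a balanced tunneling pulse to each pair, which maps its even and odd orbitals onto the two sites.
4. Image the occupations. Then $n$ is the total count in $W$, and $m$ is the count of $\Theta=+1$ atoms minus the count of $\Theta=-1$ atoms in $V$.

Coherent beam splitters have been demonstrated with tweezers [23] and superlattices [24], and fermion microscopes can resolve double occupancy [25]. For the honeycomb model no spin rotation is needed.

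An interference step cannot be avoided in general. Suppose no orbital lies on the axis, and let $\Gamma=\operatorname{sgn}y$. The Hamiltonians $H_b$ and $\Gamma H_b\Gamma$ both satisfy Eq. (1) and have identical site-occupation statistics. Since $\Gamma\Theta\Gamma=-\Theta$, their values of $\nu$ are opposite.

## IV. Probing the Mirror Winding Number

The idea is clearest for a lattice of isolated dimers. A dimer inside $W$ has a fixed atom number and does not contribute to the covariance of $m$ and $n$. A dimer cut by the boundary of $W$ leaves a half-filled orbital, which contributes $\pm1/4$ if it lies in $V$. Away from the axis these orbitals come in mirror pairs with opposite $\Theta$ and cancel. The remaining ones are the corner modes that would appear if the lattice were actually cut along the window.

### A. Cumulants of the two counts

Define

$$
M(\lambda)=\frac{\langle m\,e^{\lambda n}\rangle}{\langle e^{\lambda n}\rangle},\qquad C_j=\partial_\lambda^jM\big|_{\lambda=0}.
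$$

Thus $C_j$ is the joint cumulant of one $m$ and $j$ copies of $n$, and $C_1$ is the covariance. Set $\nu_0=\mathrm{Tr}\,\Theta V$, which is known from the lattice geometry. For $k\ge1$, set

$$
\nu_k=\frac{4^k}{(2k-1)!}\;\partial_\lambda\prod_{l=1}^{k-1}(l^2-\partial_\lambda^2)\,M\Big|_{\lambda=0}. \tag{9}
$$

The first three combinations are

$$
\nu_1=4C_1,\qquad \nu_2=\tfrac83(C_1-C_3),\qquad \nu_3=\tfrac8{15}(4C_1-5C_3+C_5).
$$

With $Q_W=WQW$, they obey the exact identity

$$
\nu_k=\mathrm{Tr}\big[\Theta V(1-Q_W^2)^k\big]. \tag{10}
$$

To derive it, we use the determinant formula for number-conserving Gaussian states [26],

$$
\langle e^{\epsilon m+\lambda n}\rangle=\det\big(1-G_W+G_We^{\epsilon\Theta V+\lambda}\big),\qquad G_W=WGW.
$$

Its logarithmic derivative at $\epsilon=0$ gives $M=\mathrm{Tr}\,\Theta V\zeta$, where $\zeta=e^\lambda G_W/(1-G_W+e^\lambda G_W)$. Put $X=4\zeta(1-\zeta)$. Then

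$$
4\partial_\lambda\zeta=X,\qquad \partial_\lambda X=(1-2\zeta)X,\qquad (1-2\zeta)^2=1-X.
$$

It follows that $(l^2-\partial_\lambda^2)X^l=\tfrac14\,2l(2l+1)X^{l+1}$. Iterating this relation and using $X=1-Q_W^2$ at $\lambda=0$ proves Eq. (10).

This conversion of cumulants into matrix moments follows the approach used for entanglement in Refs. [27,28]. For $k=1$, the trace is a mirror-graded version of the mode index of Refs. [11,12].

### B. Quantization at any temperature

To treat hot samples, choose a scale $q$ with $\tanh(\beta K/2)\le q\le1$ and form

$$
\nu_k^{(q)}=q^{-2k}\sum_{j=0}^k\binom kj(q^2-1)^{k-j}\nu_j=\mathrm{Tr}\big[\Theta V(1-Q_W^2/q^2)^k\big].
$$

The choice $q=1$ is always allowed and returns $\nu_k$.

**Main result.** *Under the assumptions of Secs. II and III, for every $\beta\in(0,\infty]$, $k\ge1$ and $\ell\ge10k\xi$,*

$$
\big|\nu_k^{(q)}-\nu\big|\le3\rho\xi\ell\,\gamma^k+400\rho k\ell^2e^{-\ell/(2k\xi)},\qquad
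\gamma=1-\frac{\tanh^2(\beta\Delta/2)}{q^2}. \tag{11}
$$

The proof is in Appendix C. Since $2\nu$ is an integer, an error below $1/4$ determines both the magnitude and the sign of $\nu$. Three regimes follow.

* In the ground state $\gamma=0$, so the covariance alone gives $\nu$ with exponential accuracy.
* At low temperature, $q=1$ gives $\gamma\le4e^{-\beta\Delta}$. Each further cumulant suppresses the thermal term by this factor, and the temperature need not be known.
* At any temperature, an allowed $q\le2\tanh(\beta K/2)$ gives $\gamma\le1-1/(4\xi^2)$, by concavity of $\tanh$. With $\ell=\lceil10k^2\xi\rceil$, both terms vanish exponentially in $k$, uniformly in $\beta$.

In the last regime, $k$ and $\ell$ depend only on $\rho$, $\xi$ and the desired accuracy. The temperature must be known only to within a factor of two.

### C. Gapless systems

Now let $H$ be periodic on the whole plane and anticommute with $\Theta$. Assume only that it is invertible on the two lines $\kappa=0,\pi$. It may have Dirac points or Fermi surfaces elsewhere.

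Take a smooth even function $u$, supported in $(-1,1)$ and equal to 1 near zero. Define $m_u$ and $n_u$ by weighting each atom in Eq. (8) with $u(y/\ell)$. These weights can be applied to the same images. Appendix D proves that, in the ground state,

$$
4\big(\langle m_un_u\rangle-\langle m_u\rangle\langle n_u\rangle\big)=\tfrac12(w_0+w_\pi)+O(\ell^{-\infty}), \tag{12}
$$

where $O(\ell^{-\infty})$ decays faster than every power of $\ell$.

For the honeycomb model with $J_R=0$ and $t_0=t_1=t>0$, the bulk is gapless for all $g\ge t/2$. Nevertheless, Eqs. (7) and (12) give the plateaus

| Coupling | Limit of the left side of Eq. (12) |
|---|---|
| $0\le g<t/2$ | $-1$ |
| $t/2<g<3t/2$ | $-1/2$ |
| $g>3t/2$ | $-1$ |

In the gapless regime these values characterize the bulk, and we make no claim about localized corner modes.

### D. Number of shots and imperfections

For two independent shots $(m,n)$ and $(m',n')$, the quantity $2(m-m')(n-n')$ has mean $\nu_1$. By the determinant formula, $n$ and each of the two counts in $m$ are distributed as sums of at most $N_W$ independent Bernoulli variables. Their fourth central moments are $O(N_W^2)$, so the estimator has variance $O(N_W^2)$. A median of sample means then reaches accuracy $\varepsilon$, with failure probability $\delta$, in $O(N_W^2\varepsilon^{-2}\log\delta^{-1})$ shots.

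For general $k$, $q^{2k}\nu_k^{(q)}$ is a polynomial in finitely many moments of bounded variables. Hoeffding's inequality shows that $c\,q^{-4k}\varepsilon^{-2}\log(2/\delta)$ shots suffice for $\varepsilon\le1$, where $c$ depends only on $k$ and $N_W$. The cost is independent of the sample size. It grows polynomially with temperature, although the power can be large.

Equation (10) uses no symmetry. If an imperfection keeps the state Gaussian and changes $Q_W$ by $\varepsilon$ in operator norm, $\nu_k$ changes by at most $2kN_W\varepsilon$. The rounded result therefore tolerates sufficiently small pulse errors, trap curvature and $J_R$.

More generally, the cumulants are continuous functions of the reduced state of the window. Interactions are covered only in this sense, and we do not claim exact quantization in their presence.

## V. Conclusion

We have shown that the signed mirror winding number of a two-dimensional TCI is determined by the joint statistics of two atom counts. Compared with the time-of-flight protocol of Ref. [14], the probe requires neither translation symmetry nor a particular band structure, and it has a proven error bound at every temperature. In clean ground states it also works without a bulk gap.

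The price is a beam splitter between mirror-related sites and site-resolved imaging. For the honeycomb model, exact quantization requires $J_R=0$. The constants in Eq. (11) have not been optimized, so the smallest window that works in practice remains to be determined.

## Appendix A: Polynomial approximation and a trace identity

**Approximation.** Let $T_D$ be the Chebyshev polynomial of degree $D$, and set

$$
z(v)=\frac{K^2+\Delta^2-2v}{K^2-\Delta^2},\qquad r(E)=\frac{T_D(z(E^2))}{T_D(z(0))}.
$$

The polynomial $r$ is even, has degree $2D$, and satisfies $r(0)=1$. Since $T_D(z(0))\ge\frac12\big(\frac{K+\Delta}{K-\Delta}\big)^D$,

$$
|r(E)|\le\eta\equiv2e^{-2D/\xi}\qquad(\Delta\le|E|\le K). \tag{A1}
$$

Write $1/E=(1-r)/E+r/E$. The first term is a polynomial, and a polynomial of degree $j$ in $H_b$ has range $j$. Hence the matrix elements of $H_b^{-1}$ decay exponentially, as in Ref. [29].

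The vector $\Theta|i\rangle$ lies at distance $2|y_i|$ from $i$, and $\|[H_b,\Lambda_a]\|\le K$. Taking the largest $D<|y_i|$ gives

$$
\big|\langle i|\Theta H_b^{-1}[H_b,\Lambda_a]|i\rangle\big|\le2\xi e^{-2(|y_i|-1)/\xi}. \tag{A2}
$$

For $y_i=0$ this bound is trivial. The element vanishes unless $a-1\le x_i<a+1$.

Next let $\phi(E)=\tanh(\beta E/2)/q$. It has the representation

$$
\phi(E)=\int\frac{E}{E^2+\omega^2}\,d\mu(\omega)
$$

with a positive measure $\mu$. For finite $\beta$, this measure has weights $4/(\beta q)$ at $\omega=(2j+1)\pi/\beta$, $j\ge0$. For $\beta=\infty$, it is $2\,d\omega/\pi$ on $(0,\infty)$. Define

$$
p(E)=\int\frac{E}{E^2+\omega^2}\left[1-\frac{T_D(z(E^2))}{T_D(z(-\omega^2))}\right]d\mu(\omega).
$$

The bracket vanishes at $E^2=-\omega^2$, so $p$ is an odd polynomial of degree at most $2D-1$. Because $T_D(z(-\omega^2))\ge T_D(z(0))$,

$$
|\phi(E)-p(E)|\le|\phi(E)|\,|r(E)|\qquad\text{for all real }E. \tag{A3}
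$$

**Trace identity.** Let $Z$ anticommute with $\Theta$, and let $\Lambda$ be a finite-rank projector that commutes with $\Theta$. For an even polynomial $f$, put $\tilde f(E)=[f(E)-f(0)]/E$. Then

$$
\mathrm{Tr}\,\Theta\Lambda f(Z)=f(0)\,\mathrm{Tr}\,\Theta\Lambda+\tfrac12\mathrm{Tr}\,\Theta\tilde f(Z)[Z,\Lambda]. \tag{A4}
$$

Indeed, $B=\tilde f(Z)$ commutes with $Z$ and anticommutes with $\Theta$. By cyclicity, $\mathrm{Tr}\,\Theta\Lambda BZ$ equals both $\mathrm{Tr}\,\Theta BZ\Lambda$ and $-\mathrm{Tr}\,\Theta B\Lambda Z$. Averaging the two expressions gives Eq. (A4).

When $\Lambda$ is a cut at $x=a$, the last term of Eq. (A4) is local. Expanded in hopping steps, it contains only paths that cross the cut and end at the mirror image of their starting point. Such a path of $S$ steps stays within distance $S$ of $(a,0)$.

## Appendix B: Properties of the invariant

**Moving the cut.** With $\chi=\Lambda_a-\Lambda_b$, Eq. (2) gives

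$$
\nu(b)-\nu(a)=\tfrac12\mathrm{Tr}\,\Theta\chi-\tfrac12\mathrm{Tr}\,\Theta H_b^{-1}\chi H_b.
$$

The last trace is an absolutely convergent double sum, by the decay of $H_b^{-1}$. Reordering it gives $\mathrm{Tr}\,\chi H_b\Theta H_b^{-1}=-\mathrm{Tr}\,\chi\Theta$. This proves the second relation in Eq. (3).

**Quantization.** Put $\Lambda'=H_b^{-1}\Lambda_aH_b$ and $Y=\Lambda_a-\Lambda'$, so that $-2\nu(a)=\mathrm{Tr}\,\Theta Y$. The idempotent $\Lambda'$ commutes with $\Theta$.

Add to each axis site a second copy of its orbitals with the opposite sign of $\Theta$, and set $\Lambda'=\Lambda_a$ on the copies. Let $\Gamma$ equal $\operatorname{sgn}y$ off the axis and exchange the two copies on the axis. Then $\Gamma^2=1$, and $\Gamma$ commutes with $\Lambda_a$ and anticommutes with $\Theta$.

The operator $Y-\Gamma Y\Gamma=\Gamma\Lambda'\Gamma-\Lambda'$ has no matrix elements between two off-axis sites on the same side. Its other elements decay exponentially with the distance from $(a,0)$, so it is trace class. Site by site, $\Theta Y$ and $\Theta\Gamma Y\Gamma$ have opposite traces. Therefore

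$$
\mathrm{Tr}\,\Theta Y=\tfrac12\mathrm{Tr}\,\Theta(\Gamma\Lambda'\Gamma-\Lambda')=\mathrm{Tr}_{\Theta=+1}(\Gamma\Lambda'\Gamma-\Lambda').
$$

The last step uses that conjugation by $\Gamma$ exchanges the two sectors and reverses the sign of the difference. If two bounded idempotents, not necessarily self-adjoint, differ by a trace-class operator, the trace of their difference is an integer [30]. Hence $2\nu(a)\in\mathbb Z$.

**Periodic lattices.** Label the cells along $y$ by $j$. Write $\Theta=\sum_{j,l}|l-j\rangle\langle j|\otimes\theta_l$, and let $O$ have summable blocks $O_{j-j'}$. Then

$$
\mathrm{Tr}\,\Theta O=\sum_{j,l}\mathrm{tr}\,\theta_lO_{l-2j}=\tfrac12\sum_{\kappa=0,\pi}\mathrm{tr}\,\Theta(\kappa)O(\kappa). \tag{B1}
$$

This reduces Eq. (2) to two chains. In a chain, let $H(j)$ be the hopping by $j$ cells, with $H(k_x)=\sum_jH(j)e^{-ik_xj}$. Counting the bonds that cross the cut gives

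$$
\mathrm{Tr}\,\Theta H^{-1}[H,\Lambda_0]=-\sum_jj\,\mathrm{tr}\,\Theta H^{-1}(-j)H(j)
=\frac1{2\pi i}\oint\mathrm{tr}\,\Theta H^{-1}\partial_{k_x}H\,dk_x=-2w_\kappa .
$$

Equation (4) follows.

**Corner modes.** The projector $P_0$ onto $\ker H_X$ has finite rank, and the rest of the spectrum is separated from zero. Build $r$ for an interval of $|E|$ that contains the nonzero spectra of both $H_X$ and $H_b$. Then $\|r(H_X)-P_0\|$ and $\|r(H_b)\|$ are exponentially small in $D$.

Take $a=-cD$, with a constant $c$ large enough that all sites within $2D$ of $(a,0)$ lie in the bulk cone for large $D$. Equation (A4) and its locality give

$$
\mathrm{Tr}\,\Theta\Lambda_ar(H_X)=\mathrm{Tr}_X\Theta\Lambda_a+\nu(a)+\tfrac12\mathrm{Tr}\,\Theta\,r(H_b)H_b^{-1}[H_b,\Lambda_a].
$$

Since $\Lambda_a$ has rank $O(D^2)$ on the corner, the left side tends to $\mathrm{Tr}\,\Theta P_0=N_+-N_-$.

In the last trace, the $O(D)$ terms with $|y_i|\le D$ are exponentially small. For $|y_i|>D$, the polynomial $(r-1)/E$ does not contribute, so Eq. (A2) applies. The last trace thus tends to zero. By Eq. (3), the first two terms on the right have a sum independent of $a<x_0$, which proves Eq. (5).

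## Appendix C: Proof of the error bound

Choose $D=\lfloor\ell/4k\rfloor$. Since $\ell\ge10k\xi$, we have $D\ge3\xi/2$ and $2D+1\le\ell$. Moreover,

$$
\eta\le\tfrac1{10},\qquad \eta\le15\,e^{-\ell/(2k\xi)}.
$$

**Step 1: Removing the surroundings.** Let $\psi$ be a unit vector supported in $W$. Then $H^j\psi=H_b^j\psi$ for $j\le\ell$. Concavity and $\phi(K)\le1$ give $\phi(E)^2\le1+E^2/K^2$. By Eqs. (A1) and (A3),

$$
\|[\phi(H)-p(H)]\psi\|^2\le\langle\psi|(1+H^2/K^2)r(H)^2|\psi\rangle
=\langle\psi|(1+H_b^2/K^2)r(H_b)^2|\psi\rangle\le2\eta^2.
$$

Thus $P=Wp(H_b)W$ satisfies $\|Q_W/q-P\|\le\sqrt2\,\eta$ and $\|P\|\le1+\eta$. Both $1-Q_W^2/q^2$ and $1-P^2$ have norm at most 1, and they differ by at most $4\eta$. Telescoping their $k$th powers gives

$$
\big|\nu_k^{(q)}-\mathrm{Tr}\,\Theta V(1-P^2)^k\big|\le4kN_W\eta. \tag{C1}
$$

**Step 2: Moving the trace to the center of the window.** Inside $W$, $V$ coincides with $\Lambda_{-\ell}$. Apply Eq. (A4) to $Z=P$ and the polynomial $(1-E^2)^k$.

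The resulting paths have at most $2k(2D-1)<\ell$ steps. They stay near $(-\ell,0)$ and never leave $W$, so projectors $W$ may be inserted between any two steps. We may therefore replace $P$ by $p(H_W)$, where $H_W=WH_bW$. Using Eq. (A4) in reverse,

$$
\mathrm{Tr}\,\Theta V(1-P^2)^k=\mathrm{Tr}\,\Theta Vf(H_W),\qquad f=(1-p^2)^k.
$$

Now apply Eq. (A4) to $Z=H_W$ and $f$, noting that $f(0)=1$. The paths again remain inside $W$, so $H_W$ can be replaced by $H_b$ in the commutator term. Equation (3) gives $\mathrm{Tr}\,\Theta V+\nu(-\ell)=\nu$. Hence

$$
\mathrm{Tr}\,\Theta V(1-P^2)^k=\nu+\tfrac12\mathrm{Tr}\,\Theta f(H_b)H_b^{-1}[H_b,\Lambda_{-\ell}]. \tag{C2}
$$

**Step 3: Bounding the remainder.** On the spectrum of $H_b$, we have $0\le1-\phi^2\le\gamma$, $|p^2-\phi^2|\le3\eta$ and $|1-p^2|\le1$. Thus $|f|\le\gamma^k+3k\eta$ there.

At most $2\rho(2\ell+1)$ orbitals with $|y_i|\le\ell$ contribute to the last trace in Eq. (C2). Each diagonal element is at most $\xi(\gamma^k+3k\eta)$ in magnitude. Including the factor $1/2$, they contribute at most $3\rho\xi\ell(\gamma^k+3k\eta)$.

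For $|y_i|>\ell$, the polynomial $(f-1)/E$ has too short a range to contribute, so Eq. (A2) applies. These orbitals contribute at most

$$
4\rho\xi\sum_{j\ge\ell}e^{-2(j-1)/\xi}\le6\rho\xi^2e^{-2(\ell-1)/\xi}\le3\rho\xi^2\eta.
$$

Adding Eq. (C1) gives

$$
|\nu_k^{(q)}-\nu|\le3\rho\xi\ell\gamma^k+\rho\eta\,(24k\ell^2+9k\xi\ell+3\xi^2).
$$

The last bracket is at most $25k\ell^2$, because $k\xi\le\ell/10$. This proves Eq. (11).

## Appendix D: Gapless bulk

Put $\tilde V=Vu(y/\ell)$, $\tilde W=Wu(y/\ell)$ and $Q=\operatorname{sgn}H$. Wick's theorem expresses the left side of Eq. (12) as

$$
\mathrm{Tr}\,\Theta\big(\tilde V\tilde W-\tilde VQ\tilde WQ\big). \tag{D1}
$$

Choose a smooth even function $\chi(\kappa)$ that equals 1 near $0$ and $\pi$, and is supported where $H(k_x,\kappa)$ is invertible for all $k_x$. We first show that both factors $Q$ in Eq. (D1) can be replaced by $Q_1=\chi Q$.

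Multiplication by $u(y/\ell)$ is a superposition of momentum shifts of order $1/\ell$, with rapidly decaying weights. Thus, for smooth functions $a(\kappa)$ and $b(\kappa)$ with disjoint supports,

$$
\|a\tilde Vb\|+\|a\tilde Wb\|=O(\ell^{-\infty}). \tag{D2}
$$

Write $1-\chi=a_++a_-$, with supports in $(0,\pi)$ and $(-\pi,0)$. The change in Eq. (D1) is a sum of terms $\mathrm{Tr}\,\Theta O$, where

$$
O=\tilde Va_\pm Q\tilde WQ\quad\text{or}\quad O=\tilde V\chi Q\tilde WQa_\pm .
$$

Consider the plus sign, since the other case is the same. Choose smooth cutoffs $b'$ and $b$ supported in $(0,\pi)$, with $b'=1$ near the support of $a_+$ and $b=1$ near the support of $b'$. They commute with $Q$.

Applying Eq. (D2) at most twice on each side gives $O=bOb+O(\ell^{-\infty})$. This also holds in trace norm, because the operators involved have rank $O(\ell^2)$. Since $\Theta$ reverses $\kappa$, we have $b\Theta b=0$. Hence $\mathrm{Tr}\,\Theta bOb=0$, and the replacement costs only $O(\ell^{-\infty})$.

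The symbol of $Q_1$ is smooth, so its kernel decays faster than any power. A term of $\mathrm{Tr}\,\Theta\tilde VQ_1\tilde WQ_1$ involving orbitals $i$ and $j$ contains propagations over the transverse distances $|y_i-y_j|$ and $|y_i+y_j|$. The larger of these is at least $\max(|y_i|,|y_j|)$. We may therefore set $u=1$ and extend the window to all $y$, again with error $O(\ell^{-\infty})$.

Equation (B1) now turns Eq. (D1) into the average of the corresponding traces for the chains $\kappa=0,\pi$, on which $Q_1=Q$. Both chains are gapped. Apply Eq. (11) to each of them, with all orbitals placed on the axis, $k=1$ and $\beta=\infty$. It gives $w_\kappa$ up to an exponentially small error, which proves Eq. (12).

## Appendix E: Honeycomb parameters

Set $J_R=0$ and use a $3\times\sqrt3$ cell. It contains columns of $A$ sites at $x=0,3/2$ and of $B$ sites at $x=1,5/2$. The $t_0$ bonds lie inside the cell.

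At $\kappa=0$, $d_{13}$ vanishes and $s_2=s$ is conserved. With $t_s=2(t_1-sg)$, each spin sector has

$$
h_0=-\begin{pmatrix}t_0&t_se^{-ik_x}\\t_s&t_0\end{pmatrix},\qquad \det h_0=t_0^2-t_s^2e^{-ik_x},
$$

where $k_x$ is now the cell momentum. Its winding number is $-1$ for $|t_s|>|t_0|$ and zero for $|t_s|<|t_0|$.

At $\kappa=\pi$, the $t_1$ and $g$ terms vanish and the energies are $\pm(t_0^2+d_{13}^2)^{1/2}$. We can send $J_I$ to zero without closing this gap. Only dimers inside the cell remain, so $w_\pi=0$. Equation (4) then gives Eq. (7).

For the bulk gap, return to the momenta of Eq. (6) and put $c=\cos(\sqrt3k_y/2)$. In the eigenbasis of $\mathcal S$, the off-diagonal block has determinant

$$
t_0^2+4(t_1^2-g^2)c^2+4t_0t_1c\cos\tfrac{3k_x}2+d_{13}^2-4it_0gc\sin\tfrac{3k_x}2 .
$$

For $t_0g\ne0$, a zero requires $\sin(3k_x/2)=0$, because the determinant is positive at $c=0$. The sign of $\cos(3k_x/2)$ can be absorbed into $c$. The bulk is therefore gapped exactly when

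$$
(t_0+2t_1c)^2-4g^2c^2+16J_I^2(1-c^2)>0\qquad\text{for all }c\in[-1,1].
$$

For $t_0=t_1=t$, $g=0.2t$ and $J_I=0.4t$, the left side is $t^2(3.56+4c+1.28c^2)$, which is positive. For $t_0=t_1=t$ and $g\ge t/2$, the condition fails at $c=-1$.

## References

[1] M. Z. Hasan and C. L. Kane, Rev. Mod. Phys. **82**, 3045 (2010).

[2] L. Fu, Phys. Rev. Lett. **106**, 106802 (2011).

[3] W. A. Benalcazar, B. A. Bernevig, and T. L. Hughes, Science **357**, 61 (2017).

[4] J. Langbehn, Y. Peng, L. Trifunovic, F. von Oppen, and P. W. Brouwer, Phys. Rev. Lett. **119**, 246401 (2017).

[5] M. Geier, L. Trifunovic, M. Hoskam, and P. W. Brouwer, Phys. Rev. B **97**, 205135 (2018).

[6] D. Polo Ojito, E. Prodan, and T. Stoiber, arXiv:2406.04226.

[7] D. Polo Ojito, J. Saunders, E. Bender, C. Prodan, and E. Prodan, arXiv:2611.16261.

[8] A. Kitaev, Ann. Phys. **321**, 2 (2006), Appendix C.

[9] G. M. Graf and J. Shapiro, Commun. Math. Phys. **363**, 829 (2018).

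[10] I. Mondragon-Shem and T. L. Hughes, arXiv:1906.11847.

[11] L. Jezequel and P. Delplace, SciPost Phys. **17**, 060 (2024).

[12] M. F. Martínez *et al.*, *One-particle density matrix framework for mode-shell correspondence: Characterizing topology in amorphous higher-order topological insulators* (2025).

[13] D.-W. Zhang, Y.-Q. Zhu, Y. X. Zhao, H. Yan, and S.-L. Zhu, Adv. Phys. **67**, 253 (2018).

[14] J.-X. Liu, J.-T. Wang, and S.-L. Zhu, arXiv:2406.07911.

[15] *Realizing and detecting Stiefel-Whitney insulators in an optical Raman lattice*, arXiv:2402.02777.

[16] P. Sathe *et al.*, arXiv:2610.16046.

[17] K. Monkman and J. Sirker, arXiv:2207.10558.

[18] L. Mao, H. Zhai, and F. Yang, arXiv:2402.15964.

[19] *Winding number from quantum correlations at finite temperature*, arXiv:2612.49241.

[20] *Reading out topology from an infinitely hot chain*, arXiv:2612.21826.

[21] *Chern numbers from classical snapshots*, arXiv:2612.48317.

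[22] *Topology-enforced charge fluctuations at atom-free inversion centers*, arXiv:2612.10602.

[23] A. M. Kaufman *et al.*, Science **345**, 306 (2014).

[24] A. Impertro *et al.*, Phys. Rev. Lett. **133**, 063401 (2024).

[25] J. Koepsell *et al.*, Phys. Rev. Lett. **125**, 010403 (2020).

[26] I. Klich, arXiv:cond-mat/0209642.

[27] I. Klich and L. Levitov, Phys. Rev. Lett. **102**, 100502 (2009).

[28] H. F. Song, S. Rachel, C. Flindt, I. Klich, N. Laflorencie, and K. Le Hur, Phys. Rev. B **85**, 035409 (2012).

[29] S. Demko, W. F. Moss, and P. W. Smith, Math. Comp. **43**, 491 (1984).

[30] N. J. Kalton, Bol. Soc. Mat. Mexicana **3**, 309 (1997), extending J. Avron, R. Seiler, and B. Simon, J. Funct. Anal. **120**, 220 (1994).
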